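\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\PP}{\mathfrak{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FN}{\mathcal{FN}_{\mathfrak{P}}}

\begin{document}

\title[Residual nilpotence of generalized free products]{A short proof of Sokolov's theorem on the residual nilpotence of generalized free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the free product of groups $A$ and $B$ with an amalgamated subgroup~$H$. E.~V.~Sokolov showed how information about the finite $p$-quotients of $G$ can be used to prove that $G$ is residually a finite nilpotent or a finite metanilpotent group. We give a short proof of his main theorem and remove one of its hypotheses. The proof needs three textbook facts on free groups and amalgams, and one explicit conjugation in a wreath product. We also give a self-contained proof of his application of the theorem to the cases where $H$ is a)~locally cyclic, b)~central in a factor, or c)~a retract of a factor.
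\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For a class of groups $\CC$ and a group $X$, write $\CC^*(X)$ for the set of normal subgroups $N$ of $X$ with $X/N\in\CC$. A subgroup $Y\leqslant X$ is \emph{$\CC$-separable} in $X$ if every $x\in X\setminus Y$ lies outside $YN$ for some $N\in\CC^*(X)$. When the trivial subgroup has this property, $X$ is \emph{residually a $\CC$-group}. We are concerned with residual properties of $G=\langle A*B;\ H\rangle$, the free product of groups $A$ and $B$ with the amalgamated subgroup~$H$.

\medskip

A detailed survey of the subject is given in~\cite{S24}. The results closest to the present paper are

-- G.~Baumslag's method~\cite{Baumslag}, which reduces residual questions about $G$ to amalgams of finite groups;

-- Higman's criterion~\cite{Higman} for an amalgam of two finite $p$-groups to embed in a finite $p$-group, proved by means of wreath products (see also \cite[\S\,2.1]{AF}, and \cite{Wilkes} for a proof by Bass--Serre theory);

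-- Sokolov's main theorem \cite[Theorem~7]{S24}, which gives sufficient conditions for $G$ to be residually a finite nilpotent or a finite metanilpotent group, and its first application \cite[Theorem~1]{S24}.

\medskip

We reprove the last two results. Sokolov's proof of the main theorem has three stages.

1. Quasi-regularity (defined below) is transferred from $H$ to $A$ and $B$. This is done by passing to a quotient amalgam, decomposing a subgroup of it as a free product by the Karrass--Solitar theorem, retracting onto a free factor, and applying Gruenberg's root condition \cite[Proposition~7.1]{S24}. A shorter argument of the same kind, for tree products, appears in \cite[Proposition~5.1]{S26}; it too rests on the free product decomposition.

2. Baumslag's method yields the metanilpotent statement.

3. For the nilpotent statement, a torsion subgroup $U\leqslant H$ is factored out. Three separability and quasi-regularity properties are then checked, so that a general theorem on root classes from~\cite{S21} applies to $G/U$.

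We replace the first stage by writing down one permutation (Proposition~\ref{glue}), and we keep the second. The third stage is not needed. If one asks whether an element lies in $H$, instead of whether it lies in $U$, then a single argument proves both statements, and the hypothesis on $U$ can be dropped. Proposition~\ref{glue} also takes the place of Higman's criterion in the application.

The idea of matching two actions of $H$ on a product of sets goes back to B.~H.~Neumann's permutational products~\cite{Neumann}, and its use inside a wreath product of $p$-groups to Higman~\cite{Higman}. Proposition~\ref{glue} is a variant of Higman's embedding lemma (compare \cite[Lemma~2.12]{AF}) that requires no centrality. The descent through central factors in Proposition~\ref{edge} also follows Higman.

\medskip

Mappings are written on the right, $p$ and $q$ are primes, and $\PP$ is a non-empty set of primes. We keep the notation of~\cite{S24}:

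\smallskip

\makebox[9ex][l]{$\Phi$}the class of free groups, the trivial group included;

\makebox[9ex][l]{$\FF_p$}the class of finite $p$-groups;

\makebox[9ex][l]{$\FN$}the class of finite nilpotent groups whose orders involve only primes in $\PP$;

\makebox[9ex][l]{$\CC\cdot\mathcal D$}the class of groups with a normal $\CC$-subgroup whose quotient is in $\mathcal D$.

\smallskip

A group $X$ is \emph{$\FF_p$-quasi-regular with respect to} a subgroup $Y$ if each $M\in\FF_p^*(Y)$ contains $N\cap Y$ for some $N\in\FF_p^*(X)$. An abelian group is \emph{$\PP$-bounded} if, for all $p\in\PP$, all its quotients have finite $p$-primary components. A nilpotent group is \emph{$\PP$-bounded} if some finite central series of it has $\PP$-bounded factors.

\section{Results}\label{s2}

\begin{theorem}\label{main}
Let $G=\langle A*B;\ H\rangle$, and assume that

\textup{(i)} the subgroups $1$ and $H$ are $\FN$-separable in $A$ and in $B$\textup{;}

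\textup{(ii)} $G$ is $\FF_p$-quasi-regular with respect to $H$ for every $p\in\PP$.

\noindent Then\textup{:}

\textup{1.} $G$ is residually a $\Phi\cdot\FN$-group and, for every prime $p$, residually an $\FF_p\cdot\FN$-group.

\textup{2.} If some $q\in\PP$ makes $H$ $\FF_q$-separable in both $A$ and $B$, then $G$ is residually an $\FN$-group.
\end{theorem}

This is \cite[Theorem~7]{S24} with one hypothesis removed. Statement~2 is proved there under the further assumption that the elements of $H$ of finite order prime to $q$ form a subgroup $U$ which is $\FF_q$-separable in~$H$. That assumption does not follow from the others.

\begin{example}
The group $H=\langle b,c;\ c^{-1}bc=b^{-1}\rangle$ is torsion-free and residually an $\FF_2$-group, but $b$ dies in every finite $3$-quotient. Take $A\cong B\cong H\times\mathbb Z/3\mathbb Z$ and $\PP=\{2,3\}$. Then (i) holds, and so does (ii), since $H$ is a direct factor of~$G$. The subgroup $H$ is $\FF_q$-separable in the factors only for $q=3$, and $U=1$ is not $\FF_3$-separable in~$H$.
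\end{example}

The next statement is \cite[Theorem~1]{S24}, without the restriction $A\ne H\ne B$.

\begin{theorem}\label{appl}
Let $G=\langle A*B;\ H\rangle$, where each of $A$ and $B$ is residually an $\FN$-group and maps onto a $\PP$-bounded nilpotent group by a homomorphism injective on~$H$. Assume that $H$ is

$(\alpha)$ locally cyclic, or

$(\beta)$ central in one of the factors, or

$(\gamma)$ a retract of one of the factors.

\noindent Then\textup{:}

\textup{1.} If some $q\in\PP$ makes $H$ $\FF_q$-separable in both factors, then $G$ is residually an $\FN$-group.

\textup{2.} If $H$ is $\FN$-separable in both factors, then $G$ is residually a $\Phi\cdot\FN$-group and, for every prime $p$, residually an $\FF_p\cdot\FN$-group. Taking $p\in\PP$ shows that $G$ is residually a finite metanilpotent $\PP$-group.
\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{s3}--\ref{s5}, and Theorem~\ref{appl} in Section~\ref{s6}. We do not revisit the other results of~\cite{S24}, which concern normal or periodic $H$ and necessary conditions.

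\section{Auxiliary statements}\label{s3}

The classes $\CC=\FF_p$ and $\CC=\FN$ are closed under subgroups and finite direct products. So $\CC^*(X)$ is closed under finite intersections, and $N\cap Y\in\CC^*(Y)$ whenever $N\in\CC^*(X)$ and $Y\leqslant X$. We use this without comment. The three textbook facts we need are the following; see \cite[Chapter~I, \S\S\,1.2, 4.3]{Serre} and~\cite{Iwasawa}.

\begin{proposition}\label{classical}
\textup{1.} The elements of $\langle A*B;\ H\rangle$ outside $H$ are exactly the products $g_1\cdots g_n$, $n\geqslant1$, whose factors lie alternately in $A\setminus H$ and $B\setminus H$, starting with either set.

\textup{2.} A normal subgroup of $\langle A*B;\ H\rangle$ that meets $A$ and $B$ trivially is free.

\textup{3.} Free groups are residually $\FF_p$-groups for all $p$.
\end{proposition}

We also record two standard remarks.

\begin{proposition}\label{core}
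If $F$ is a free normal subgroup of finite index in $X$ and $X/F\in\CC$, then $X$ is residually an $\FF_p\cdot\CC$-group for all $p$.
\end{proposition}

\begin{proof}
Given $x\ne1$, choose $M\in\FF_p^*(F)$ with $x\notin M$. The conjugates of $M$ in $X$ are finite in number and belong to $\FF_p^*(F)$. Their intersection $L$ is normal in $X$, omits $x$, and satisfies $X/L\in\FF_p\cdot\CC$.
\end{proof}

\begin{proposition}\label{sylow}
If $Y$ is $\FN$-separable in $X$ and $x\in X\setminus Y$, then $x\notin YM$ for some $p\in\PP$ and some $M\in\FF_p^*(X)$.
\end{proposition}

\begin{proof}
After passing to a quotient, we may assume $X\in\FN$. Then $X$ is the direct product of its Sylow subgroups, and $Y$ is the product of its projections to them. Hence one of the projections maps $x$ outside the image of~$Y$.
\end{proof}

\section{Generalized free products and wreath products}\label{s4}

From now on $G=\langle A*B;\ H\rangle$. Homomorphisms of $A$ and $B$ that agree on $H$ extend to~$G$. The next proposition shows that, at the price of passing to a wreath product, agreement on $N\cap H$ is enough.

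\begin{proposition}\label{glue}
Let $N\in\FF_p^*(G)$ and $P\in\FF_p$. If homomorphisms $\varphi\colon A\to P$ and $\psi\colon B\to P$ agree on $N\cap H$, then $N_1\cap A=N\cap\ker\varphi$ for some $N_1\in\FF_p^*(G)$.
\end{proposition}

\begin{proof}
Let $G$ act on $Q=G/N$ by right multiplication. The permutations of $Q\times P$ of the form
\[
(x,y)\mapsto(xg,\ y\,f(x)),\qquad g\in G,\quad f\colon Q\to P\ \text{any function},
\]
make up the wreath product $W$ of $P$ and $Q$. Its order $|P|^{|Q|}|Q|$ is a power of~$p$. Define homomorphisms $a\mapsto u_a$ and $b\mapsto v_b$ of $A$ and $B$ into $W$ by
\[
(x,y)u_a=\big(xa,\ y(a\varphi)\big),\qquad (x,y)v_b=\big(xb,\ y(b\psi)\big).
\]
Choose a set $T$ of representatives for the $H$-orbits on $Q$, and define $t\in W$ by
\[
(sk,\ y)\,t=\big(sk,\ y(k\varphi)^{-1}(k\psi)\big),\qquad s\in T,\quad k\in H.
\]
The point $sk$ determines $s$, and it determines $k$ up to a left factor from $N\cap H$. Such a factor cancels in $(k\varphi)^{-1}(k\psi)$, so $t$ is well defined. For $h\in H$, both $u_ht$ and $tv_h$ send $(sk,y)$ to
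\[
\big(skh,\ y(k\varphi)^{-1}(k\psi)(h\psi)\big).
\]
Thus $a\mapsto u_a$ and $b\mapsto tv_bt^{-1}$ agree on $H$ and extend to a homomorphism $G\to W$. Its kernel $N_1$ meets $A$ in $\{a\mid u_a=1\}=N\cap\ker\varphi$.
\end{proof}

\begin{proposition}\label{vertex}
The $\FF_p$-quasi-regularity of $G$ with respect to $H$ implies its $\FF_p$-quasi-regularity with respect to $A$ and to $B$.
\end{proposition}

\begin{proof}
Given $M\in\FF_p^*(A)$, choose $N\in\FF_p^*(G)$ with $N\cap H\leqslant M\cap H$. The natural map $A\to A/M$ and the trivial map $B\to A/M$ agree on $N\cap H$, so Proposition~\ref{glue} gives $N_1\in\FF_p^*(G)$ with $N_1\cap A\leqslant M$. The case of $B$ is symmetric.
\end{proof}

\section{Proof of the main theorem}\label{s5}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $K$ be $1$ or $H$, and let $x\in(A\cup B)\setminus K$. We claim that
\begin{equation}\label{sep}
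x\notin KN\quad\text{for some }p\in\PP\text{ and some }N\in\FF_p^*(G).
\end{equation}
Say $x\in A$. By (i) and Proposition~\ref{sylow}, $x\notin KM$ for some $p\in\PP$ and $M\in\FF_p^*(A)$. By (ii) and Proposition~\ref{vertex}, $N\cap A\leqslant M$ for some $N\in\FF_p^*(G)$. Then $KN\cap A=K(N\cap A)\leqslant KM$, which proves~\eqref{sep}. If $K=H$ and the hypothesis of Statement~2 holds, we can choose $M$, and hence $N$, with $p=q$.

Now let $1\ne g\in G$. If $g\in H$, then \eqref{sep} with $K=1$ shows that $g$ survives in a finite $p$-quotient of $G$ with $p\in\PP$. This quotient belongs to every class named in the theorem.

If $g\notin H$, write $g=g_1\cdots g_n$ as in Proposition~\ref{classical}(1). Apply \eqref{sep} with $K=H$ to each $g_i$, and let $N$ be the intersection of the $n$ subgroups obtained. Then $G/N\in\FN$, and no $g_i$ lies in $HN$. Form the generalized free product
\[
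\overline G=\langle AN/N*BN/N;\ HN/N\rangle .
\]
The natural maps of the factors induce surjections $G\to\overline G\to G/N$. By Proposition~\ref{classical}(1), the first does not kill~$g$. The second is injective on both factors, so its kernel is free by Proposition~\ref{classical}(2). Hence $\overline G\in\Phi\cdot\FN$, and Proposition~\ref{core} completes the proof of Statement~1.

Under the hypothesis of Statement~2 we can take $p=q$ for every $g_i$, so that $G/N\in\FF_q$. By Proposition~\ref{core}, $\overline G$ is then residually a group in $\FF_q\cdot\FF_q=\FF_q\subseteq\FN$. This proves Statement~2.
\end{proof}

\section{Conditions for quasi-regularity. Proof of Theorem~\ref{appl}}\label{s6}

It remains to verify (ii) in the setting of Theorem~\ref{appl}. The first proposition is due to Sokolov (see~\cite{S23} and \cite[Proposition~4.3]{S24}). We prove it directly, by the familiar device of factoring out a normal subgroup that is maximal subject to a constraint.

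\begin{proposition}\label{nilp}
A $\PP$-bounded nilpotent group $X$ is $\FF_p$-quasi-regular with respect to every subgroup $Y$, for every $p\in\PP$.
\end{proposition}

\begin{proof}
A section of $X$, that is, a quotient of a subgroup, inherits a finite series whose factors embed in quotients of $\PP$-bounded abelian groups. So every section of $X$ that is a $p$-group is finite.

Let $M\in\FF_p^*(Y)$. By Zorn's lemma, there is a normal subgroup $N$ of $X$ maximal subject to $N\cap Y\leqslant M$. It suffices to show that $\overline X=X/N$ is a $p$-group. Bars denote images in $\overline X$; note that $\overline Y/\overline M\cong Y/M$.

Let $Z$ be the center of $\overline X$. A non-trivial subgroup of $Z$ is normal in $\overline X$, so by the maximality of $N$ it contains an element of $\overline Y\setminus\overline M$. In particular, $Z\cap\overline M=1$. Thus $Z\cap\overline Y$ embeds in the $p$-group $\overline Y/\overline M$, and it meets every non-trivial subgroup of $Z$ non-trivially. Therefore $Z$ is a $p$-group, and hence has finite order $e$, a power of~$p$.

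Let $1=Z_0\leqslant Z_1=Z\leqslant Z_2\leqslant\cdots$ be the upper central series of $\overline X$. For $i\geqslant1$, $x\in Z_{i+1}$ and $y\in\overline X$, we have $[x^e,y]\equiv[x,y]^e \pmod{Z_{i-1}}$. By induction, every factor $Z_{i+1}/Z_i$ has exponent dividing $e$. So the nilpotent group $\overline X$ is a $p$-group.
\end{proof}

\begin{proposition}\label{edge}
Let $A$ and $B$ be $\FF_p$-quasi-regular with respect to $H$. Under any of the conditions $(\alpha)$--$(\gamma)$ of Theorem~\textup{\ref{appl}}, so is $G$.
\end{proposition}

\begin{proof}
In $(\beta)$ and $(\gamma)$ we may assume that the factor in question is $B$. Since $A$ is $\FF_p$-quasi-regular with respect to $H$, it suffices to find, for each $R\in\FF_p^*(A)$, a subgroup $N\in\FF_p^*(G)$ with $N\cap H\leqslant R$. In case $(\gamma)$, the retraction $B\to H$ extends to a retraction $G\to A$, and the preimage of $R$ will do.

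In cases $(\alpha)$ and $(\beta)$, choose $N\in\FF_p^*(G)$ so that, for $K=N\cap H$, the order of $KR/R$ is least possible. Suppose $K\nleqslant R$. Let $R_1$ be maximal among the normal subgroups of $A$ that contain $R$ but not $K$. The image of $K$ in the finite $p$-group $A/R_1$ is non-trivial and lies in every non-trivial normal subgroup, so it is central of order~$p$. Hence $L=K\cap R_1$ has index $p$ in $K$, and $L\in\FF_p^*(H)$.

Choose $S\in\FF_p^*(B)$ with $S\cap H\leqslant L$; then $K\nleqslant S$. In case $(\beta)$, put $S_1=S$. In case $(\alpha)$, obtain $S_1$ from $S$ as $R_1$ was obtained from $R$. Then $K\cap S_1=L$, since a locally cyclic group has at most one subgroup of index~$p$. In both cases $KS_1/S_1$ is central in $B/S_1$ and $K\cap S_1\leqslant R_1$. Therefore
\[
D=\{(kR_1,\ k^{-1}S_1)\mid k\in K\}
\]
is a central subgroup of $A/R_1\times B/S_1$ that meets the first factor trivially. The natural maps $\varphi$ and $\psi$ of $A$ and $B$ to $P=(A/R_1\times B/S_1)/D$ agree on $K$, and $\ker\varphi=R_1$. Proposition~\ref{glue} now gives $N_1\in\FF_p^*(G)$ with $N_1\cap H=K\cap R_1=L$. But $LR\leqslant R_1$ does not contain $K$, so $|LR/R|<|KR/R|$. This contradicts the choice of~$N$.
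\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{appl}}]
Let $p\in\PP$. Apply Proposition~\ref{nilp} to the nilpotent images of $A$ and $B$ and take preimages. As the two homomorphisms are injective on $H$, this shows that $A$ and $B$ are $\FF_p$-quasi-regular with respect to $H$. So (ii) holds by Proposition~\ref{edge}. Condition (i) holds under the hypothesis of either statement, since $\FF_q\subseteq\FN$ for $q\in\PP$. Theorem~\ref{main} now applies.
\end{proof}

\end{document}
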